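\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Vsig}{\mathbb V_{\sigma}}
\newcommand{\Msig}{\mathcal M_{\sigma}}
\newcommand{\ambip}[2]{(#1,#2)_{\sigma}}
\newcommand{\tanip}[2]{\langle #1,#2\rangle}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}

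\title{Edge Transports and a Short Proof of Holonomy Reconstruction\\
for Lorentzian Curved Tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Pan proved that four nontrivial elements of $\SO^+(1,2)$ with product
one, whose Gram data are nondegenerate and satisfy a copositivity condition,
are the Levi--Civita face holonomies of a unique finite strictly convex
tetrahedron in $\dS^3$ or $\AdS^3$. We give a short proof of this theorem by
linear algebra. Parallel transport along an edge fixes the normals of the two
faces that meet there, and it is the only orientation-preserving isometry that
does so. The six edge transports can therefore be read off from the input. No
angle, rapidity or parabolic parameter is introduced, and all causal types of
faces and edges are treated at once. Run backwards, the argument gives
uniqueness and shows that the hypotheses are necessary.
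\end{abstract}

\tableofcontents

\section{Introduction}

Minkowski's theorem recovers a convex Euclidean polyhedron from the
area-normal vectors of its faces, which sum to zero \cite{Minkowski}. In a
space of constant nonzero curvature, the role of these vectors passes to the
holonomies around the faces, and their sum becomes a product. Haggard, Han and
Riello reconstructed spherical and hyperbolic tetrahedra from four rotations
with product one \cite{HHR}. Liu and Pan obtained the Lorentzian theorem, for
tetrahedra in de Sitter and anti-de Sitter space whose faces may be spacelike,
timelike or null \cite{LP}. The purpose of this paper is to give a simpler
proof of their theorem, in its full generality.

\medskip
{\it 1. The holonomy data and the main result.}

Let $O_1,\ldots,O_4\in\SO^+(1,2)$ be different from the identity and satisfy
the closure relation
\begin{equation}
O_4O_3O_2O_1=\id\,.
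\label{eq:closure}
\end{equation}
The fixed vectors of $O_i$ form a line in $\R^{1,2}$. Pick a nonzero
representative $n_i$ of that line. The \emph{reconstructed Gram matrix} $G$ is
the symmetric matrix with entries
\begin{equation}
G_{24}=G_{42}=\tanip{n_2}{O_1n_4}\,,\qquad
G_{ij}=\tanip{n_i}{n_j}\quad\text{otherwise}\,,
\label{eq:G}
\end{equation}
and $G_{\hat a}$ is $G$ with row and column $a$ removed. The four
\emph{triple products} are
\begin{equation}
\begin{aligned}
\chi_1&=\det(n_3,n_2,O_3^{-1}n_4)\,,&\qquad \chi_2&=\det(n_1,n_3,n_4)\,,\\
\chi_3&=\det(n_2,n_1,O_1n_4)\,,& \chi_4&=\det(n_1,n_2,n_3)\,.
\end{aligned}
\label{eq:chi}
\end{equation}
A symmetric matrix $A$ is \emph{strictly copositive} if
$\lambda^\top A\lambda>0$ for all nonzero $\lambda\in\R^4_{\geq0}$.

\begin{introtheorem}[Liu--Pan; Theorem~\ref{thm:main} below]
Assume that $G$ and the four $G_{\hat a}$ are nonsingular, and give the $n_i$
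the unique signs that make all $\chi_a$ positive. Put
$\sigma_G=-\sgn\det G$, and assume that $\sigma_GG^{-1}$ is strictly
copositive. Then, up to ambient isometry, exactly one finite strictly convex
tetrahedron has based Levi--Civita face holonomies $O_1,\ldots,O_4$. It lies
in $\dS^3$ if $\sigma_G=+1$ and in $\AdS^3$ if $\sigma_G=-1$, and its outward
normals have Gram matrix $G$.
\end{introtheorem}

\medskip
{\it 2. Edge transports in place of face parameters.}

It is not hard to build a tetrahedron with Gram matrix $G$. The substance of
the theorem is that its holonomies are the given ones. The proof in \cite{LP},
the only earlier one known to us, compares the two quadruples face by face. It
first identifies their axes and writes each holonomy as an exponential with an
elliptic, hyperbolic or parabolic parameter. It then recovers the four
parameters in turn, using an injectivity property of trigonometric, hyperbolic
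and quadratic functions at points of positive derivative.

We compare edges instead. A face holonomy is known to fix \emph{one} normal,
which leaves a parameter undetermined. An edge transport is known to fix
\emph{two}, which leaves nothing undetermined. The four triples of vectors in
\eqref{eq:chi} define frames at the four vertices. In these frames the three
edges at the base vertex are forced to carry the identity, and the other three
are forced to carry $O_1,O_2,O_3$. The only rigidity fact needed is that a
nontrivial element of $\SO(1,2)$ fixes just a line, and this fact is already
required to state the theorem. The table compares the two proofs.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.22\linewidth}
>{\raggedright\arraybackslash}p{0.44\linewidth}
>{\raggedright\arraybackslash}p{0.27\linewidth}@{}}
\hline
\textbf{Step} & \textbf{In \cite{LP}} & \textbf{Here}\\
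\hline
Realizing $G$ & Inertia of the minors, Cauchy interlacing, Sylvester's law,
a test for real vertices & The formula \eqref{eq:normals}\\
Matching the axes & A quadratic equation for the transported fourth normal
& No separate step\\
Matching the holonomies & Exponential formulas in three causal types and a
uniqueness lemma for the four parameters
& Lemma~\ref{lem:axis}, applied to an edge\\
\hline
\end{tabular}
\end{center}

\medskip
{\it 3. Relation to earlier work.}

The path convention, the data \eqref{eq:G}--\eqref{eq:chi}, the sign rule and
the use of parallel face normals go back to \cite{HHR}. Their Lorentzian form,
the definition of a tetrahedron and the copositivity condition are due to
\cite{LP}. In particular, Lemmas~\ref{lem:cone}, \ref{lem:edge}(i) and
\ref{lem:signs} are short forms of statements in \cite{LP}, which we prove
again. Lemma~\ref{lem:axis} is classical \cite[Chapter~III]{Artin}, and
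\cite{LP} also uses it at the end of the parameter comparison. Trivializing
the transports along a spanning tree is the usual gauge fixing of lattice
gauge theory \cite{Creutz}. Describing a transport as the unique isometry that
matches shared data is familiar from the gluing of flat simplices in Regge
calculus; see for instance \cite{Perini}. Our contribution is to apply this
description to the edges of one curved tetrahedron, where it replaces the
analysis of the face parameters. No result of \cite{HHR} or \cite{LP} is
assumed.

\medskip

Section~\ref{sec:conventions} sets up the notation.
Section~\ref{sec:tetrahedra} characterizes the edge transports of a
tetrahedron, and Section~\ref{sec:holonomy} distributes the holonomy data over
edges and vertices. The proof is completed in Section~\ref{sec:main}.
Section~\ref{sec:traces} deduces the criterion in trace coordinates, and
Section~\ref{sec:discussion} comments on the scope of the method.

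\section{Ambient and Tangent Conventions}
\label{sec:conventions}

The tangent model is $\R^{1,2}$, with $\tanip uv=u^\top\eta_Tv$ and
$\eta_T=\diag(-1,1,1)$. For $\sigma=\pm1$ set
\[
\Vsig=\R^{1,2}\oplus\R e\,,\qquad
\ambip{u+se}{v+te}=\tanip uv+\sigma st\,,\qquad
\Msig=\{X\mid\ambip XX=\sigma\}\,.
\]
Thus $\mathcal M_{+1}=\dS^3$ and $\mathcal M_{-1}=\AdS^3$. An \emph{ambient
isometry} is a linear isometry of $\Vsig$. We have $T_X\Msig=X^\perp$, and in
particular $T_e\Msig=\R^{1,2}$. A \emph{frame} at $X$ is a linear isometry
$T_X\Msig\to\R^{1,2}$.

The two metrics have determinants $-1$ and $-\sigma$. Hence the Gram
determinant of $u,v,w\in\R^{1,2}$ is $-\det(u,v,w)^2$, and the Gram
determinant of a basis of $\Vsig$ has sign $-\sigma$.

\begin{lemma}
\label{lem:axis}
Every $O\in\SO(1,2)$ fixes a nonzero vector. If $O$ fixes two linearly
independent vectors, then $O=\id$.
\end{lemma}

\begin{proof}
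Since $O^{-1}=\eta_TO^\top\eta_T$ and $\det O=1$, we have
$\det(O-\id)=\det(O^{-1}-\id)=\det(\id-O)=-\det(O-\id)$. This gives a fixed
vector.

Suppose that $O$ fixes a plane pointwise, and write the plane as $w^\perp$,
where $w\neq0$ may be null. For $v\in w^\perp$ and any $u$, we have
$\tanip{Ou-u}{v}=\tanip{Ou}{Ov}-\tanip uv=0$. So $O-\id$ vanishes on $w^\perp$
and takes values in $\R w$, which means that $Ou=u+\alpha\tanip wu\,w$ for
some $\alpha\in\R$. From $1=\det O=1+\alpha\tanip ww$ we get
$\alpha\tanip ww=0$. Then $\tanip{Ou}{Ou}=\tanip uu+2\alpha\tanip wu^2$ for
all $u$, so $\alpha=0$.
\end{proof}

\section{Tetrahedra, Face Normals, and Edge Transports}
\label{sec:tetrahedra}

Tetrahedra are labeled throughout. We use $a,b$ for vertices and $i,j,k,l$ for
faces, and face $i$ is opposite vertex $i$.

\begin{definition}[Tetrahedra]
\label{def:tetrahedron}
An ordered basis $N=(N_1,\ldots,N_4)$ of $\Vsig$ \emph{defines a tetrahedron}
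if $\sigma\ambip XX>0$ for every nonzero $X$ in the cone
\[
C_N=\{X\in\Vsig\mid\ambip X{N_i}\leq0\text{ for all }i\}\,.
\]
The tetrahedron is $T=C_N\cap\Msig$, with faces $F_i=T\cap N_i^\perp$. The
$N_i$ are its \emph{outward normals}. They may have any causal type, and they
matter only up to positive factors.
\end{definition}

Let $W_1,\ldots,W_4$ be the dual basis, so that
$\ambip{W_a}{N_i}=\delta_{ai}$.

\begin{lemma}
\label{lem:cone}
A basis with Gram matrix $\Gamma$ defines a tetrahedron if and only if
$\sigma\Gamma^{-1}$ is strictly copositive. The tetrahedron is then finite and
strictly convex, with vertices
\[
V_a=-W_a/r_a\,,\qquad r_a=\sqrt{\sigma\ambip{W_a}{W_a}}>0\,.
\]
That is, $\ambip{V_i}{N_i}<0$, and radial projection to $\Msig$ maps the
affine simplex $[V_1,V_2,V_3,V_4]$ homeomorphically onto $T$, taking the facet
opposite $V_i$ onto $F_i$.
\end{lemma}

\begin{proof}
Write $X=-\sum_i\lambda_iW_i$, so that $\lambda_i=-\ambip X{N_i}$. Then $C_N$
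is the orthant $\lambda\geq0$, and $N_i^\perp$ is the hyperplane
$\lambda_i=0$. The dual basis has Gram matrix $\Gamma^{-1}$, so
$\sigma\ambip XX=\lambda^\top(\sigma\Gamma^{-1})\lambda$. This proves the
equivalence. When it holds, each ray of $C_N$ meets both the compact simplex
and $\Msig$ exactly once, and $\ambip{V_i}{N_i}=-1/r_i$.
\end{proof}

For $\{a,b,i,j\}=\{1,2,3,4\}$, the edge $F_i\cap F_j$ is the radial projection
of the segment $[V_b,V_a]$. Let
$o_{ab}\colon T_{V_b}\Msig\to T_{V_a}\Msig$ be Levi--Civita transport along
it. Given $T$, we orient $\Msig$ by the nowhere vanishing three-form
\[
\vol_X(Y_1,Y_2,Y_3)=-\sigma\det\nolimits_N(Y_1,Y_2,Y_3,X)\,,
\]
where $\det_N$ is the determinant in the basis $N$.

\begin{lemma}
\label{lem:edge}
For every tetrahedron the following hold.
\begin{enumerate}
\item[(i)] If $(j,k,l,a)$ is an even permutation of $(1,2,3,4)$, then
$(N_j,N_k,N_l)$ is a positively oriented basis of $T_{V_a}\Msig$.
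\item[(ii)] If $\{a,b,i,j\}=\{1,2,3,4\}$, then $o_{ab}$ is the unique
orientation-preserving linear isometry $T_{V_b}\Msig\to T_{V_a}\Msig$ that
fixes $N_i$ and $N_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The three normals are orthogonal to $V_a$. The $N_a$-coordinate of $V_a$
is $\ambip{V_a}{W_a}=-\sigma r_a$, so $\vol_{V_a}(N_j,N_k,N_l)=r_a>0$.

(ii) Parallel transport preserves the metric and the orientation. The constant
vectors $N_i,N_j$ are tangent to $\Msig$ along $F_i\cap F_j$. They are
parallel there, because the Levi--Civita derivative on $\Msig$ is the
tangential part of the ambient derivative \cite[Chapter~4]{ONeill}. So
$o_{ab}$ has the stated properties. If $o$ has them too, then $o^{-1}o_{ab}$
is an isometry of $T_{V_b}\Msig\cong\R^{1,2}$ of determinant one that fixes
two independent vectors. By Lemma~\ref{lem:axis}, it is the identity.
\end{proof}

\begin{definition}[Simple-path convention]
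\label{def:paths}
The \emph{based face holonomies} of $T$ are the maps of $T_{V_4}\Msig$
\begin{equation}
\widehat O_1=o_{43}o_{32}o_{24}\,,\quad
\widehat O_2=o_{41}o_{13}o_{34}\,,\quad
\widehat O_3=o_{42}o_{21}o_{14}\,,\quad
\widehat O_4=o_{42}o_{23}o_{31}o_{12}o_{24}\,.
\label{eq:paths}
\end{equation}
Its \emph{based outward normals} are $N_1,N_2,N_3$ and $o_{42}N_4$. We say
that $T$ \emph{realizes} $O_1,\ldots,O_4$ if there is a frame $\phi$ at $V_4$
with $\phi\widehat O_i\phi^{-1}=O_i$ for all $i$.
\end{definition}

\section{Holonomy Data on Edges and Vertices}
\label{sec:holonomy}

Let $O_1,\ldots,O_4\in\SO(1,2)$ satisfy \eqref{eq:closure}. To the oriented
edges of an abstract tetrahedron we attach the group elements
\begin{equation}
g_{41}=g_{42}=g_{43}=\id\,,\qquad
g_{32}=O_1\,,\quad g_{13}=O_2\,,\quad g_{21}=O_3\,,\qquad
g_{ba}=g_{ab}^{-1}\,.
\label{eq:g}
\end{equation}
With $g$ in place of $o$, the four words in \eqref{eq:paths} become $O_1$,
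$O_2$, $O_3$ and $O_1^{-1}O_2^{-1}O_3^{-1}=O_4$.

Call a family of vectors $n_i^a\in\R^{1,2}$, $i\neq a$, \emph{parallel} if
\begin{equation}
g_{ab}\,n_i^b=n_i^a\qquad\text{whenever $a,b,i$ are distinct}\,.
\label{eq:parallel}
\end{equation}
The vector $n_i^a$ will be the normal of face $i$ as seen from vertex $a$.

\begin{lemma}
\label{lem:table}
The parallel families are exactly the arrays
\begin{equation}
\begin{array}{c|cccc}
n_i^a & i=1 & i=2 & i=3 & i=4\\
\hline
a=1 & \cdot & n_2 & n_3 & O_3^{-1}n_4\\
a=2 & n_1 & \cdot & n_3 & n_4\\
a=3 & n_1 & n_2 & \cdot & O_1n_4\\
a=4 & n_1 & n_2 & n_3 & \cdot
\end{array}
\qquad\text{with } O_in_i=n_i \text{ for all } i\,.
\label{eq:table}
\end{equation}
For such a family, the quantities \eqref{eq:G} and \eqref{eq:chi} satisfy
\begin{equation}
G_{ij}=\tanip{n_i^a}{n_j^a}\quad\text{for }a\notin\{i,j\}\,,\qquad
\chi_a=\det(n_j^a,n_k^a,n_l^a)\quad\text{for $(j,k,l,a)$ even}\,.
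\label{eq:rows}
\end{equation}
In particular, $\det G_{\hat a}=-\chi_a^2$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:parallel} imposes three equations on column $i$, one for
each edge of face $i$. For $i\leq3$, the two edges at vertex $4$ say that the
column has a constant value $n_i$, and the third edge says that $O_in_i=n_i$.
For $i=4$, put $n_4=n_4^2$. The edges $32$ and $21$ say that $n_4^3=O_1n_4$
and $n_4^1=O_3^{-1}n_4$. The edge $13$ then says that
$O_2O_1n_4=O_3^{-1}n_4$, which by closure means $O_4n_4=n_4$.

The $g_{ab}$ are isometries, so $\tanip{n_i^a}{n_j^a}$ does not depend on $a$.
We obtain \eqref{eq:G} by using row $3$ for $G_{24}$, and row $2$ or $4$ for
the other entries. The formula for $\chi_a$ restates \eqref{eq:chi}.
\end{proof}

\begin{lemma}
\label{lem:signs}
If all $\chi_a$ are nonzero, there is a rescaling $n_i\mapsto c_in_i$ that
makes them all positive. The signs of the $c_i$ are unique.
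\end{lemma}

\begin{proof}
The rescaling multiplies $\chi_a$ by $c_1c_2c_3c_4/c_a$. The choice
$c_i=\sgn(\chi_1\chi_2\chi_3\chi_4)\sgn\chi_i$ turns each $\chi_a$ into
$|\chi_a|$. If the $\chi_a$ are positive both before and after a rescaling,
then every $c_a$ has the sign of $c_1c_2c_3c_4$. Four numbers of equal sign
have a positive product, so all $c_a$ are positive.
\end{proof}

A rescaling replaces $G$ by $DGD$, where $D=\diag(c_1,\ldots,c_4)$. This
preserves $\sgn\det G$ and the nonsingularity of each $G_{\hat a}$. When all
$c_i>0$, it also preserves strict copositivity of $\sigma_GG^{-1}$. The
non-null $n_i$ may therefore be normalized as in \cite{LP}, but we will not
need this.

\section{Main Reconstruction Theorem}
\label{sec:main}

\begin{theorem}[Holonomy Minkowski theorem in $\dS^3$ and $\AdS^3$]
\label{thm:main}
Let $O_1,\ldots,O_4\in\SO^+(1,2)$ be nontrivial, with $O_4O_3O_2O_1=\id$. The
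following are equivalent.
\begin{enumerate}
\item[(a)] The matrix $G$ and all $G_{\hat a}$ are nonsingular, and for
representatives $n_i$ with all $\chi_a>0$ the matrix $\sigma_GG^{-1}$ is
strictly copositive, where $\sigma_G=-\sgn\det G$.
\item[(b)] Some tetrahedron in $\dS^3$ or $\AdS^3$ realizes $O_1,\ldots,O_4$.
\end{enumerate}
In that case the tetrahedron lies in $\mathcal M_{\sigma_G}$, is finite and
strictly convex, and is unique up to ambient isometry. Suitably scaled, its
outward normals have Gram matrix $G$, and its based outward normals are the
$n_i$ of \textup{(a)} in a frame that realizes the $O_i$.
\end{theorem}

\begin{proof}
Assume (a), fix representatives with all $\chi_a>0$, and write
$\sigma=\sigma_G$.

\smallskip
\emph{Step 1: the tetrahedron.}
Since $\chi_4\neq0$, there is a unique $m\in\R^{1,2}$ with
$\tanip m{n_i}=G_{i4}$ for $i=1,2,3$. The Gram matrix of $n_1,n_2,n_3,m$ is
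singular, and it agrees with $G$ except in the last diagonal entry. Hence
$\det G=-\chi_4^2\,(G_{44}-\tanip mm)$. In other words,
$G_{44}=\tanip mm+\sigma h^2$ with $h=\sqrt{|\det G|}/\chi_4>0$. So
\begin{equation}
N_1=n_1\,,\qquad N_2=n_2\,,\qquad N_3=n_3\,,\qquad N_4=m-\sigma h\,e
\label{eq:normals}
\end{equation}
is a basis of $\Vsig$ with Gram matrix $G$. By Lemma~\ref{lem:cone}, it
defines a finite strictly convex tetrahedron $T$. We have $W_4=-e/h$, and
therefore $V_4=e$.

\smallskip
\emph{Step 2: its holonomies.}
Using the array \eqref{eq:table}, define at each vertex the linear map
\[
\phi_a\colon T_{V_a}\Msig\to\R^{1,2}\,,\qquad
\phi_aN_i=n_i^a\quad(i\neq a)\,.
\]
It is an isometry by \eqref{eq:rows}. It preserves orientation by
Lemma~\ref{lem:edge}(i), because $\chi_a>0$. Thus $\phi_a^{-1}g_{ab}\phi_b$ is
an orientation-preserving isometry, and by \eqref{eq:parallel} it fixes both
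normals $N_i$ with $i\notin\{a,b\}$. Lemma~\ref{lem:edge}(ii) now gives
\begin{equation}
o_{ab}=\phi_a^{-1}\,g_{ab}\,\phi_b\qquad\text{for every edge}\,.
\label{eq:gauge}
\end{equation}
Insert this in \eqref{eq:paths}. The intermediate frames cancel and
$\phi_4=\id$, so $\widehat O_i=O_i$ for all $i$. This proves (b). Moreover,
$o_{42}N_4=\phi_2N_4=n_4$, so the based outward normals are the $n_i$.

\smallskip
\emph{Step 3: necessity and uniqueness.}
Now assume only (b). Let $T\subset\Msig$, with either value of $\sigma$, be
any tetrahedron that realizes the $O_i$ in a frame $\phi$. The frame $-\phi$
gives the same holonomies, so we may assume that $\phi$ preserves orientation.
Define orientation-preserving frames $\phi_4=\phi$ and
$\phi_a=\phi\,o_{4a}$ for $a\leq3$. Then \eqref{eq:gauge} holds. For the edges
at $V_4$ this is the definition of $\phi_a$, and for the other three edges it
is the equation $\phi\widehat O_i\phi^{-1}=O_i$ with $i=1,2,3$.

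Since $o_{ab}N_i=N_i$ for $i\notin\{a,b\}$, the family $n_i^a:=\phi_aN_i$ is
parallel. By Lemma~\ref{lem:table}, it comes from nonzero fixed vectors $n_i$
of the $O_i$. By \eqref{eq:rows}, their matrix $G$ is the Gram matrix of the
basis $N$, and their triple products are positive by
Lemma~\ref{lem:edge}(i). Hence $G$ and all $G_{\hat a}$ are nonsingular,
$\sigma=\sigma_G$, and $\sigma_GG^{-1}$ is strictly copositive by
Lemma~\ref{lem:cone}. This proves (a).

By Lemmas~\ref{lem:axis} and \ref{lem:signs}, fixed vectors with positive
triple products are unique up to positive factors. So any two tetrahedra that
realize the $O_i$ lie in the same model, and their outward normals $N_i$ and
$N_i'$ have equal Gram matrices after a positive rescaling. The linear map
$N_i\mapsto N_i'$ is then an ambient isometry taking one tetrahedron to the
other.
\end{proof}

\begin{remark}
Existence was proved in the standard frame at $e$, which an ambient isometry
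carries to any other frame. Uniqueness was proved among all frames. The theorem
therefore also holds if, as in \cite{LP}, frames must respect a fixed
orientation and time orientation.
\end{remark}

\begin{remark}
The assumption $O_i\neq\id$ excludes no tetrahedron. Step~3 identifies the
nonsingular Gram matrix of $N$ with \eqref{eq:G} without using that
assumption. If $O_1=\id$, then \eqref{eq:G} is the Gram matrix of four vectors
in $\R^{1,2}$, which is singular. So the holonomy around $F_1$ is nontrivial,
and by relabeling the same is true for every face.
\end{remark}

\section{Spin Lifts and Character Varieties}
\label{sec:traces}

This section is an application and is not part of the proof above. It derives
the description in \cite{LP} of the two curved loci in the character variety
of the four-holed sphere, using the same trace identities.

Identify $u\in\R^{1,2}$ with the traceless matrix
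$\mathcal T(u)=\frac12\left(\begin{smallmatrix}u^2&u^1+u^0\\
u^1-u^0&-u^2\end{smallmatrix}\right)$. Conjugation gives the double cover
$\pi\colon\SL(2,\R)\to\SO^+(1,2)$. If $H_1,\ldots,H_4$ are noncentral and
$H_4H_3H_2H_1=\pm\id$, then Theorem~\ref{thm:main} applies to
$O_i=\pi(H_i)$. After changing the sign of one $H_i$ if necessary, the product
is $\id$. Put $t_i=\tr H_i$, and define $t_{ij}=t_{ji}$ by
\[
t_{12}=t_{34}=\tr H_2H_1\,,\qquad
t_{23}=t_{14}=\tr H_3H_2\,,\qquad
t_{13}=t_{24}=\tr H_1H_3\,.
\]
For $i\neq j$ and for $\{j,k,l,a\}=\{1,2,3,4\}$, set
\[
\mathcal G_{ii}=t_i^2-4\,,\qquad
\mathcal G_{ij}=2t_{ij}-t_it_j\,,\qquad
P_a=t_jt_{kl}+t_kt_{jl}+t_lt_{jk}-t_jt_kt_l-2t_a\,.
\]
Finally, let $D_P=\diag(P_1,\ldots,P_4)$ and
$A_{\mathbf t}=-D_P\adj(\mathcal G)D_P$.

\begin{corollary}
We have $\det\mathcal G_{\hat a}=-4P_a^2$. A tetrahedron in $\Msig$ realizes
the $\pi(H_i)$ if and only if $\sigma\det\mathcal G<0$, all $P_a$ are nonzero,
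and $A_{\mathbf t}$ is strictly copositive.
\end{corollary}

\begin{proof}
Let $\beta(H)\in\R^{1,2}$ correspond to the traceless part of $H$. From
$\tanip uv=2\tr\mathcal T(u)\mathcal T(v)$ and
$\det(u,v,w)=2\tr[\mathcal T(u),\mathcal T(v)]\mathcal T(w)$ we obtain
\[
\tanip{\beta(A)}{\beta(B)}=2\tr AB-\tr A\tr B\,,\qquad
\det\bigl(\beta(A),\beta(B),\beta(C)\bigr)=2(\tr ABC-\tr CBA)\,.
\]
Take $n_i=\beta(H_i)$. Then $O_1n_4=\beta(H_1H_4H_1^{-1})$ and
$O_3^{-1}n_4=\beta(H_3^{-1}H_4H_3)$. By closure, $H_4H_3$, $H_1H_4$ and
$H_2H_1H_4H_1^{-1}$ are the inverses of $H_2H_1$, $H_3H_2$ and $H_1H_3$.
Therefore $G=\mathcal G$.

For the triples $(A,B,C)$ that correspond to $\chi_1,\ldots,\chi_4$, the
products $CBA$ are $H_3^{-1}(H_4H_3H_2)H_3$, $H_4H_3H_1$, $H_1H_4H_2$ and
$H_3H_2H_1$. Their traces are $t_1,\ldots,t_4$. The identity
\[
\tr ABC+\tr CBA=\tr A\tr BC+\tr B\tr AC+\tr C\tr AB-\tr A\tr B\tr C
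\]
for $2\times2$ matrices then gives $\chi_a=2P_a$, and so
$\det\mathcal G_{\hat a}=-4P_a^2$.

Suppose that $\det\mathcal G$ and all $P_a$ are nonzero. By the proof of
Lemma~\ref{lem:signs}, the representatives
$\sgn(P_1P_2P_3P_4)\,\beta(H_i)/P_i$ have positive triple products. For them
$G=D_P^{-1}\mathcal GD_P^{-1}$, and hence
$\sigma_GG^{-1}=A_{\mathbf t}/|\det\mathcal G|$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion and Outlook}
\label{sec:discussion}

The proof gives each hypothesis a separate role. Closure makes the array
\eqref{eq:table} parallel. Nonsingularity of $G$ supplies the fourth ambient
direction and its sign. Positivity of the $\chi_a$ makes the vertex frames
agree in orientation. Copositivity keeps the cone inside the domain of the
quadric.

The signature enters only through the signs of Gram determinants. If $\eta_T$
is replaced by the Euclidean metric and $\sigma_G$ by $\sgn\det G$, the same
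steps reconstruct the spherical and the compact hyperbolic tetrahedra of
\cite{HHR}.

The two-sheeted tetrahedra of \cite{HHR}, and their Lorentzian analogues, fall
outside Definition~\ref{def:tetrahedron}. Liu and Pan point out that such
configurations need a transport convention, and Lemma~\ref{lem:edge}(ii)
suggests one. Even without copositivity, the normals \eqref{eq:normals} satisfy
$\sigma\ambip{W_a}{W_a}=\chi_a^2/|\det G|>0$, so the four vertices exist. If
the property in Lemma~\ref{lem:edge}(ii) is adopted as the definition of
$o_{ab}$, then Step~2 goes through unchanged. Null vertex lines carry no
Lorentzian frame, and they would need a different argument.

\end{document}
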